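# Sharp differentiability of the forward map for waves in rough media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blazek, Stolk and Symes proved that the coefficient-to-data map of a symmetric hyperbolic system with bounded measurable coefficients is $C^k$ in the $L^\infty$ norm when the source has $k+1$ time derivatives. For systems of constant rank, which include acoustics and viscoelasticity, we prove that it is $C^k$ in $L^p$ for large finite $p$, and that $\frac12+k(1+d/p)$ time derivatives is the threshold. For acoustics in any dimension $d\ge2$, with sources and receivers outside the unknown region, we also find the exact range of $p$: it is $p>k\sqrt{\rho_{\max}/\rho_{\min}}$.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ be open and let $\mathcal P=\sum_jP_j\partial_j$, with constant real symmetric $N\times N$ matrices $P_j$. Let $P$ be a skew-adjoint extension of $\mathcal P|_{C_c^\infty(\Omega)}$ in $L^2(\Omega)^N$, with domain $V$. As in [BSS], consider

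$$a\,\partial_tu+Pu+bu+\gamma*u=f,\qquad u=f=0\ \text{ for }t<0. \tag{1}$$

The coefficients $c=(a,b,\gamma)$ are measurable, $a$ is symmetric, $\gamma$ is causal, and

$$0<C_*\le a(x)\le C^*,\qquad \|b\|_{L^\infty}+\int_0^\infty\|\gamma(t)\|_{L^\infty}dt\le C_0 .$$

Fix a measurable set $D\subset\Omega$, the unknown region. Let $\mathcal M$ be the convex set of such triples that agree with a fixed one outside $D$. For a perturbation $h=(\delta a,\delta b,\delta\gamma)$ supported in $D$, put

$$\|h\|_p=\|\delta a\|_{L^p}+\|\delta b\|_{L^p}+\int_0^\infty\|\delta\gamma(t)\|_{L^p}\,dt .$$

Let $\Gamma\subset\Omega$ be a smooth embedded hypersurface, let $m\in C_c^\infty(\Gamma)$ be matrix-valued, and put $Su=m\,u|_\Gamma$. We make the trace assumption of [BSS]:

$$\|Su\|_{L^2(\Gamma)}\le C(\|u\|_{L^2}+\|\mathcal Pu\|_{L^2}),\qquad u\in C_c^\infty(\Omega)^N. \tag{T}$$

By cutoff and mollification, $S$ is then defined on $V$. (In higher codimension (T) forces $m=0$, since $H^1$ has no trace there.)

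The forward map is $\mathcal F(c)=Su|_{[0,T]}$. Sobolev spaces of sources refer to time only, with values in $L^2(\Omega)^N$. By causality we may assume that $f$ is supported in $0\le t\le T+1$.

The main example is **acoustics**. Here $u=(\pi,v)$, $\mathcal Pu=(\operatorname{div}v,\nabla\pi)$, $V=H^1_0\times H(\operatorname{div})$, $a=\operatorname{diag}(1/\kappa,\rho I)$, $b=\gamma=0$ and $Su=m\pi|_\Gamma$.

We say that $\mathcal F$ is **$C^k$ in $L^p$** if there are symmetric $n$-linear maps $\mathcal F^{(n)}(c)$, $n\le k$, on bounded perturbations, with $\mathcal F^{(0)}=\mathcal F$, such that for the norm $\|\cdot\|_p$:

- each $\mathcal F^{(n)}(c)$ is bounded and depends continuously on $c$;
- each is the Fréchet derivative of the preceding one, for increments that stay in $\mathcal M$.

For non-integer $\alpha>1$, $C^\alpha$ means in addition that $\mathcal F^{(\lfloor\alpha\rfloor)}$ is Hölder of order $\alpha-\lfloor\alpha\rfloor$. **Uniformly $C^\alpha$** means that the bounds and moduli of continuity are uniform on $\mathcal M$.

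### 1.2 Previous results

Building on Stolk's thesis [St], Blazek, Stolk and Symes [BSS, Theorem 2] proved:

> If $f\in H^{k+1}$, then $\mathcal F:\mathcal M\to C([0,T];L^2(\Gamma))$ is $C^k$ in $L^\infty$.

They note that $L^\infty$ is not reflexive, so that this theorem supplies no natural gradient or descent direction.

Kirsch and Rieder [KR1, KR2] obtained first and second derivatives by semigroup methods, allowing source derivatives in $L^1$ in time. They also measure the coefficients in $L^\infty$, and spend a whole number of time derivatives. Pieronek and Rieder [PR] developed regularization methods designed for this $L^\infty$ setting.

Finite $p$ can be reached by Sobolev embedding when the coefficient multiplies an $H^1$ function, as a potential does [GL]. That argument does not apply to the acoustic density or to elastic moduli. For the *elliptic* conductivity problem, differentiability in $L^p$ for large $p$ follows from Meyers' estimate [Me]; see [JM]. I know of no earlier version of the three theorems below.

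### 1.3 New results

Assume the constant rank condition:

$$\text{the rank of }\textstyle\sum_j\xi_jP_j\text{ is independent of }\xi\in\mathbb R^d\setminus\{0\}. \tag{CR}$$

It holds for both physical examples in [BSS], acoustics and viscoelasticity. Put

$$s_*=\tfrac12+\alpha\,(1+d/p).$$

**Theorem 1.** *Assume (T) and (CR). There is $p_0<\infty$, depending only on $\mathcal P$ and $C^*/C_*$, with the following property. Let $\alpha\ge1$. Suppose either that $p=\infty$, or that $\lceil\alpha\rceil p_0<p<\infty$ and $\operatorname{dist}(D,\partial\Omega)>0$.*

*(a) If $f\in H^{s_*}$, then $\mathcal F:\mathcal M\to L^2((0,T)\times\Gamma)$ is uniformly $C^\alpha$ in $L^p$.*

*(b) If $f\in H^s$ or $f\in W^{s,1}$ with $s>s_*$, then $\mathcal F:\mathcal M\to C([0,T];L^2(\Gamma))$ is uniformly $C^\alpha$ in $L^p$.*

One may take $D=\Omega$ if $p=\infty$ or if $\Omega=\mathbb R^d$. Section 4.3 shows that one may also do so for acoustics in bounded Lipschitz domains.

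For $p=\infty$, the theorem lowers the requirement $s\ge k+1$ of [BSS] to $s>k+\frac12$. Under their hypothesis $f\in H^{k+1}$, it gives their conclusion in $L^p$ for every $p>k\max(p_0,2d)$.

In particular, the least-squares misfit has a gradient with respect to $a$ in $L^{p'}(D)$, uniformly continuous in $c$. Where this gradient is nonzero, it determines a unique direction of steepest descent in $L^p$. The pointwise bounds on $c$ remain as constraints.

The exponent $s_*$ cannot be lowered, even at arbitrarily small contrast.

**Theorem 2.** *Consider acoustics with $d\ge2$ and $C_*<1<C^*$. Suppose $m\ne0$ at some point of $\Gamma\cap\operatorname{int}D$. For every small $\varepsilon>0$ there is a medium $c$ with $\rho=1$, $|1/\kappa-1|\le\varepsilon$, and $\kappa=1$ outside $D$, such that the following holds.*

*Let $\alpha\ge1$, $1\le p\le\infty$ and $1\le s<s_*$. Then for a residual set of sources $f\in H^s$, the map $\mathcal F$ is not $C^\alpha$ in $L^p$ near $c$, even with values in $L^2((0,T)\times\Gamma)$.*

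For the last theorem, normalize the density bounds to $1/K\le\rho\le K$, so that $K=\sqrt{\rho_{\max}/\rho_{\min}}>1$. Let $\mathcal M_K$ be the set of acoustic media with these bounds, with any fixed bounds $0<\kappa_-\le\kappa\le\kappa_+$, and with prescribed values outside $D$.

**Theorem 3.** *Let $d\ge2$ and let $k\ge1$ be an integer. Let $D$ be open and at positive distance from $\partial\Omega$, from $\operatorname{supp}m$, and from the spatial support of $f$.*

*(a) If $p>kK$, the conclusions of Theorem 1 hold on $\mathcal M_K$ with $\alpha=k$.*

*(b) Let $f\in H^2$, and let $c_0\in\mathcal M_K$ have $\rho=1$ on $D$. Assume the density is visible: for some cube $Q\subset D$, the derivative of $\mathcal F$ at $c_0$ in the direction $\delta\rho=1_Q$ is nonzero. If $1\le p\le kK$, then $\mathcal F:\mathcal M_K\to L^2((0,T)\times\Gamma)$ is not uniformly $C^k$ in $L^p$. If $p<kK$, it is not $C^k$ in $L^p$ on any neighbourhood of $c_0$.*

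Thus, for smooth sources and visible density, **the acoustic forward map is uniformly $C^1$ in $L^2$ if and only if $\rho_{\max}/\rho_{\min}<4$**. The contrast in the bulk modulus plays no role.

**The role of (CR).** This hypothesis is absent from [BSS], but it cannot be dropped for finite $p$. Take $\mathcal P=\partial_1$ on $\mathbb R^2$, $\Gamma=\{x_1=0\}$, $m=1$ near the origin, and $f=\varphi(t,x_1)g(x_2)$ with $\varphi\in C_c^\infty$. Change $a$ from $1$ to $2$ on $(-1,1)\times(0,\varepsilon)$. For suitable $\varphi$, the change in the data has norm a positive constant times $\|g\|_{L^2(0,\varepsilon)}$. For suitable $g\in L^2$, this is not $O(\varepsilon^{1/p})$ for any finite $p$. I do not know whether (CR) is needed when $p=\infty$.

**Method.** At temporal frequency $\lambda$, equation (1) behaves like an elliptic system on cubes of side $1/\lambda$. We use norms that are $L^q$ inside these cubes and $\ell^2$ across them. The energy estimate controls the sum over cubes, and a Meyers-type estimate controls each cube.

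## 2. The resolvent

We complexify and write $\|\cdot\|$ for the $L^2(\Omega)$ norm. Constants $C$ are independent of the frequency and of $c\in\mathcal M$. A hat denotes the Laplace transform in time. Put

$$M_c(z)=za+b+\hat\gamma(z),\qquad R=R_c(z)=(M_c(z)+P)^{-1},\qquad z=\nu+i\tau,$$

where $\nu$ is a fixed, sufficiently large power of $2$.

Let $R^0=(za+P)^{-1}=a^{-1/2}(z+a^{-1/2}Pa^{-1/2})^{-1}a^{-1/2}$. The spectral theorem gives $\|R^0\|\le1/(\nu C_*)$ and $\int\|R^0g\|^2d\tau\le C\|g\|^2$, and likewise for the adjoint. If $L=b+\hat\gamma$ and $\nu C_*\ge2C_0$, then $R=(I+R^0L)^{-1}R^0=R^0(I+LR^0)^{-1}$. Hence

$$\|R\|\le C,\qquad\int_{\mathbb R}\big(\|Rg\|^2+\|R^*g\|^2\big)\,d\tau\le C\|g\|^2. \tag{2}$$

Also, $R$ is bounded and holomorphic for $\operatorname{Re}z\ge\nu$. By the Paley–Wiener theorem, the causal solution of (1) is given by $\hat u=R\hat f$.

For dyadic $\lambda\ge\nu$, set

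$$I_\lambda=\{\tau:\lambda\le|z|<2\lambda\},\qquad \Theta_\lambda=\sup_{c\in\mathcal M}\Big(\int_{I_\lambda}\|R_c\hat f\|^2d\tau\Big)^{1/2}.$$

Under the hypotheses of Theorem 1(a) and 1(b), respectively,

$$\sum_\lambda\lambda^{2s_*}\Theta_\lambda^2<\infty,\qquad\qquad\sum_\lambda\lambda^{s_*}\Theta_\lambda<\infty. \tag{3}$$

For $H^s$ sources this follows from Plancherel's theorem. For $f\in W^{s,1}$, let $f_\lambda$ be a Littlewood–Paley piece of $e^{-\nu t}f$ whose multiplier equals $1$ on $I_\lambda$. Then $\|f_\lambda\|_{L^1}\le C\lambda^{-s}$, and $R\hat f=\int e^{-i\tau t}R(z)f_\lambda(t)\,dt$ on $I_\lambda$. Minkowski's inequality and (2) give $\Theta_\lambda\le C\lambda^{-s}$. In all cases $f\in H^1$, because $s_*\ge3/2$.

## 3. Estimates on the scale of a wavelength

Let $\Pi(\xi)$ be the orthogonal projection onto $\ker\sum\xi_jP_j$. Let $\Pi$ be the corresponding Fourier multiplier on $\mathbb R^d$, and $\Pi^\perp=I-\Pi$. Then $\Pi\mathcal P=\mathcal P\Pi=0$.

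By (CR), $\Pi(\xi)$ and the pseudo-inverse of the symbol are smooth for $\xi\ne0$ and homogeneous of degrees $0$ and $-1$. Mikhlin's theorem gives the standard estimate (cf. [FM])

$$\|\Pi^\perp w\|_{W^{1,r}}\le C(\|w\|_{L^r}+\|\mathcal Pw\|_{L^r}),\qquad1<r<\infty. \tag{4}$$

It also shows that $\mathcal B=I-2\Pi$ has a finite norm $\beta_q$ on $L^q$. Since $\beta_2=1$, the Riesz–Thorin theorem shows that $\beta_q$ is nondecreasing for $q\ge2$ and tends to $1$ as $q\downarrow2$.

For acoustics, $\mathcal B=\operatorname{diag}(1,\mathcal H)$, where $\mathcal H(E+B)=E-B$ for a gradient $E$ and a divergence-free field $B$. The Appendix proves

$$\|\mathcal H\|_{L^q(\mathbb R^d;\mathbb R^d)\to L^q(\mathbb R^d;\mathbb R^d)}\le q-1,\qquad 2\le q<\infty. \tag{5}$$

**Lemma 4.** *Let $Q$ be a unit cube, $2\le q<\infty$, and $\zeta\in\mathbb C$ with $1\le|\zeta|\le2$. Assume one of the following.*

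*(i) $\beta_q\frac{K_0-1}{K_0+1}<1$, where $K_0=\sqrt{C^*/C_*}$, and the complex matrix field $A$ is sufficiently close in $L^\infty$ to a symmetric $a$ with $C_*\le a\le C^*$.*

*(ii) $\mathcal P$ is acoustic, $A=\operatorname{diag}(1/\kappa,\rho I)$ satisfies the bounds of $\mathcal M_K$, and $q<2K/(K-1)$.*

*If $u\in L^2(3Q)$ and $\zeta Au+\mathcal Pu=g$ in $3Q$, then*

$$\|u\|_{L^q(Q)}\le C\big(\|u\|_{L^2(3Q)}+\|g\|_{L^q(3Q)}\big).$$

*Proof.* By iteration over finitely many nested cubes, it suffices to bound $\|u\|_{L^{r_1}(Q_1)}$ by a multiple of $\|u\|_{L^r(Q_2)}+\|g\|_{L^q(3Q)}$. Here $Q_1\Subset Q_2\subset3Q$, $2\le r\le r_1\le q$ and $1/r-1/r_1\le1/d$. Call a function *controlled* if its $L^{r_1}$ norm has such a bound.

Choose $\chi,\chi_1\in C_c^\infty(Q_2)$ with $\chi=1$ on $Q_1$ and $\chi_1=1$ on $\operatorname{supp}\chi$. Put $U=\chi u$ and $w=\chi_1u$. By the equation, (4) and Sobolev embedding, $\Pi^\perp U$ and $\Pi^\perp w$ are controlled. Moreover,

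$$\zeta AU+\mathcal PU=\chi g+[\mathcal P,\chi]w ,$$

where $[\mathcal P,\chi]$ is multiplication by a bounded matrix. The term $[\mathcal P,\chi]\Pi w=\mathcal P(\chi\Pi w)$ is annihilated by $\Pi$. Therefore

$$\zeta\,\Pi AU=\Pi\big(\chi g+[\mathcal P,\chi]\Pi^\perp w\big),$$

and $\Pi AU$ is controlled.

We now use the Cayley transform, as Iwaniec and Sbordone [IS] do for elliptic equations. In case (i), put $a_0=\sqrt{C_*C^*}$, $W=(A+a_0)U$ and $\mu=1_{3Q}(A-a_0)(A+a_0)^{-1}$. Then

$$(I-\mathcal B\mu)W=2\,\Pi AU+2a_0\Pi^\perp U. \tag{6}$$

For $A=a$ we have $\|\mu\|_\infty\le(K_0-1)/(K_0+1)$, so $\beta_q\|\mu\|_\infty<1$ for $A$ near $a$. The Neumann series for $(I-\mathcal B\mu)^{-1}$ converges in both $L^2$ and $L^{r_1}$. Thus $W$ is controlled, and hence so is $U$.

In case (ii), the pressure component of $U$ is a component of $\Pi^\perp U$, so it is already controlled. Take $a_0=1$. The velocity block of (6) involves the real operator $I-\mathcal H\frac{\rho-1}{\rho+1}$. Treat real and imaginary parts separately, and use (5) together with $(q-1)\frac{K-1}{K+1}<1$. ∎

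Tile $\mathbb R^d$ by cubes $Q$ of side $1/\lambda$, extend functions by zero outside $\Omega$, and define

$$\|u\|_{r,\lambda}^2=\sum_Q|Q|\Big(\frac1{|Q|}\int_Q|u|^r\Big)^{2/r},\qquad1<r<\infty.$$

These norms increase with $r$, and $\|u\|_{2,\lambda}=\|u\|$. The dual norm of $\|\cdot\|_{r,\lambda}$ is $\|\cdot\|_{r',\lambda}$. For $\tau\in I_\lambda$, Hölder's inequality on each cube gives

$$\|M_h(z)u\|_{r_2,\lambda}\le C\lambda^{1+d/p}\|h\|_p\,\|u\|_{r_1,\lambda},\qquad\frac1{r_2}=\frac1{r_1}+\frac1p. \tag{7}$$

Let $D_\lambda$ and $\Gamma_\lambda$ be the unions of the cubes $3Q$ over those $Q$ that meet $D$ and $\operatorname{supp}m$, respectively. Take $\nu$ so large that $\Gamma_\lambda\subset\Omega$, and that $D_\lambda\subset\Omega$ whenever $\operatorname{dist}(D,\partial\Omega)>0$.

The next lemma shows that (T) improves itself. It is the source of the gain of half a derivative.

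**Lemma 5.** *If $1<r\le2$ and $r\ge2d/(d+1)$, then for $u\in V$,*

$$\|Su\|_{L^2(\Gamma)}\le C\lambda^{1/2}\|1_{\Gamma_\lambda}u\|_{r,\lambda}+C\lambda^{-1/2}\|1_{\Gamma_\lambda}Pu\|_{r,\lambda}.$$

*Proof.* We first show that $m(y)\Pi(\xi)=0$ for all $y\in\Gamma$ and $\xi\ne0$. For $\varphi\in C_c^\infty(\mathbb R^d\setminus0)^N$, put $w(x)=\int e^{ix\cdot\xi}\Pi(\xi)\varphi(\xi)\,d\xi$. This is a Schwartz function with $\mathcal Pw=0$.

Let $u_\varepsilon=\chi\,w((\cdot-y)/\varepsilon)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $y$. Then $\|u_\varepsilon\|+\|\mathcal Pu_\varepsilon\|=O(\varepsilon^{d/2})$. If $m(y)w(0)\ne0$, then $\|Su_\varepsilon\|\gtrsim\varepsilon^{(d-1)/2}$, which contradicts (T). Since $\varphi$ is arbitrary, the claim follows.

Let $J$ be the orthogonal projection onto the complement of the span of all the ranges of $\Pi(\xi)$. Then $m=mJ$ and $J=J\Pi^\perp$. For a unit cube $Q$, applying (4) to a cutoff of $u$ gives

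$$\|Ju\|_{W^{1,r}(2Q)}\le C\big(\|u\|_{L^r(3Q)}+\|\mathcal Pu\|_{L^r(3Q)}\big).$$

For the stated $r$, functions in $W^{1,r}$ have $L^2$ traces on Lipschitz graphs, with a bound depending only on the Lipschitz constant. Finitely many such graphs cover $\operatorname{supp}m$, and dilation preserves their Lipschitz constants. Rescaling to a cube of side $1/\lambda$ therefore gives

$$\|Su\|_{L^2(\Gamma\cap Q)}\le C\lambda^{1/2}\lambda^{d/r-d/2}\big(\|u\|_{L^r(3Q)}+\lambda^{-1}\|Pu\|_{L^r(3Q)}\big).$$

Square and sum over $Q$. ∎

## 4. Proofs of Theorem 1 and Theorem 3(a)

Choose a source exponent $q_1$ and a receiver exponent $q_2\ge q_1$ as follows, and put $\delta=1-1/q_1-1/q_2$.

- **Case $p=\infty$.** Take $q_1=q_2=2$.
- **Theorem 1, $p<\infty$.** Take $q_1=2$, and a finite $q_2\in(2,2d/(d-1)]$ satisfying Lemma 4(i). Define $p_0=1/\delta$.
- **Theorem 3(a), $p<\infty$.** Take $q_1=q_2<2K/(K-1)$ with $k/p<\delta$. This is possible because $\delta\to1/K$ at the endpoint. Enlarge $\nu$ so that $D_\lambda$ misses both $\Gamma_\lambda$ and the spatial support of $f$.

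### 4.1 The multilinear estimate

Let $\tau\in I_\lambda$. Rescale the equation $(M_c+P)u=g$ by $\lambda$ and apply Lemma 4, with $\zeta=z/\lambda$ and $A=a+z^{-1}(b+\hat\gamma)$. This $A$ is close to $a$ because $\nu$ is large. Summing over cubes gives

$$\|1_DRg\|_{q,\lambda}\le C\|Rg\|+C\lambda^{-1}\|1_{D_\lambda}g\|_{q,\lambda},\qquad2\le q\le q_2. \tag{8}$$

The same holds for $R^*=(M_c^*-P)^{-1}$, using $\zeta=-\bar z/\lambda$. For $q=2$, (8) is trivial for every $D$.

From (2), (8) and duality,

$$\|1_DR1_Dg\|_{r,\lambda}\le C\|g\|_{r,\lambda},\qquad q_2'\le r\le q_2. \tag{9}$$

Either $q_1=2$ or $f$ vanishes on $D_\lambda$, so (8) also gives

$$\|1_DR\hat f\|_{q_1,\lambda}\le C\|R\hat f\|. \tag{10}$$

**Lemma 6.** *Let $\|\phi\|_{L^2(\Gamma)}=1$ and $\psi(z)=(SR(z))^*\phi$. Then*

$$\sup_{\tau\in I_\lambda}\|1_D\psi\|_{q_2,\lambda}^2+\int_{I_\lambda}\|1_D\psi\|_{q_2,\lambda}^2\,d\tau\le C\lambda .$$

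*Proof.* Apply Lemma 5 with $r=q_2'$ in the first two cases, and with $r=2$ in the third. By the Hahn–Banach theorem there are $F,G$, supported in $\Gamma_\lambda$ and independent of $\tau$, such that

$$\langle Su,\phi\rangle=\langle u,F\rangle+\langle Pu,G\rangle\quad(u\in V),\qquad\|F\|_{r',\lambda}+\lambda\|G\|_{r',\lambda}\le C\lambda^{1/2}.$$

In every case the same bound holds for the $L^2$ norms of $F$ and $G$, and for the $(q_2,\lambda)$ norms of their restrictions to $D_\lambda$.

Since $PR=I-M_cR$, we have $\psi=G+R^*(F-M_c^*G)$. By (8),

$$\|1_D\psi\|_{q_2,\lambda}\le C\big(\lambda^{-1/2}+\|R^*F\|+\lambda\|R^*aG\|\big).$$

The two estimates in (2), together with $|I_\lambda|\le4\lambda$, bound the supremum and the integral. ∎

For an $L^2(\Gamma)$-valued function $y(z)$, put

$$[y]_\lambda=\Big(\int_{I_\lambda}\|y\|_{L^2(\Gamma)}^2d\tau\Big)^{1/2}+\sup_{\|\phi\|=1}\int_{I_\lambda}|\langle y,\phi\rangle|\,d\tau .$$

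By Plancherel's theorem and the inversion formula, its inverse Laplace transform $\check y$ satisfies

$$\|\check y\|_{L^2((0,T)\times\Gamma)}^2\le C\sum_\lambda[y]_\lambda^2,\qquad\|\check y\|_{C([0,T];L^2(\Gamma))}\le C\sum_\lambda[y]_\lambda. \tag{11}$$

Lemma 6 with $D=\Omega$ and $q_2=2$ gives $[SR\hat f]_\lambda\le C\lambda^{1/2}\|\hat f\|_{L^2(I_\lambda)}$. In particular,

$$\|\mathcal F(c)\|_{C([0,T];L^2(\Gamma))}\le C\|f\|_{H^1}. \tag{12}$$

**Proposition 7.** *Let $n\ge1$ and $c_0,\dots,c_n\in\mathcal M$. Let $h_1,\dots,h_n$ be bounded perturbations supported in $D$. If $\sum_i1/p_i\le\delta$, then*

$$\big[SR_{c_0}M_{h_1}R_{c_1}\cdots M_{h_n}R_{c_n}\hat f\,\big]_\lambda\le C\lambda^{1/2}\Theta_\lambda\prod_{i=1}^n\lambda^{1+d/p_i}\|h_i\|_{p_i}.$$

*Proof.* Let $g=M_{h_1}R_{c_1}\cdots M_{h_n}R_{c_n}\hat f$, which is supported in $D$. Start from (10) and apply (7) and (9) alternately. The reciprocal exponent rises from $1/q_1$ to $1/q_1+\sum1/p_i\le1/q_2'$, so it stays in the range of (9). Hence

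$$\|g\|_{q_2',\lambda}\le C\|R_{c_n}\hat f\|\prod_i\lambda^{1+d/p_i}\|h_i\|_{p_i}.$$

Now $|\langle SR_{c_0}g,\phi\rangle|\le\|g\|_{q_2',\lambda}\|1_D\psi\|_{q_2,\lambda}$. For the first term of $[\cdot]_\lambda$, use the supremum bound of Lemma 6. For the second, use Cauchy–Schwarz and the integral bound. ∎

### 4.2 Differentiability

Let $k=\lfloor\alpha\rfloor$. For fixed $z$ and $1\le n\le k$, the $n$th derivative of $c\mapsto SR_c\hat f$ in bounded directions is

$$y_n(c)=(-1)^n\sum_{\varsigma}SR_cM_{h_{\varsigma(1)}}R_c\cdots M_{h_{\varsigma(n)}}R_c\hat f,$$

where $\varsigma$ runs over all permutations. Define $\mathcal F^{(n)}(c)[h_1,\dots,h_n]=\check y_n(c)$. If all $\|h_i\|_p\le1$, Proposition 7 gives

$$[y_n(c)]_\lambda\le C\lambda^{1/2+n(1+d/p)}\Theta_\lambda .$$

By (3) and (11), these multilinear maps are bounded, uniformly in $c$.

Next use $R_{c'}-R_c=-R_{c'}M_{c'-c}R_c$. It expresses $y_n(c')-y_n(c)$ as a finite sum of products, each with one extra factor $M_{c'-c}$. If $k/p+1/\tilde p\le\delta$, it follows that

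$$[y_n(c')-y_n(c)]_\lambda\le C\lambda^{1/2+n(1+d/p)}\Theta_\lambda\min\big(1,\lambda^{1+d/\tilde p}\|c'-c\|_{\tilde p}\big). \tag{13}$$

If $\alpha$ is not an integer, we may take $\tilde p=p$. Then $\min(1,x)\le x^{\alpha-k}$, together with (3) and (11), gives the uniform Hölder bound.

If $\alpha=k$ and $p<\infty$, then $k/p<\delta$, so some finite $\tilde p\ge p$ is admissible. Since $\mathcal M$ is bounded in $\|\cdot\|_\infty$, we have $\|c'-c\|_{\tilde p}\le C\|c'-c\|_p^{p/\tilde p}$. If $p=\infty$, take $\tilde p=\infty$. In both cases, (13) and dominated convergence in the sums (11) give a uniform modulus of continuity.

Finally, for $0\le n<k$ and $c,c+h\in\mathcal M$,

$$\mathcal F^{(n)}(c+h)-\mathcal F^{(n)}(c)=\int_0^1\mathcal F^{(n+1)}(c+th)[h,\,\cdot\,]\,dt,$$

because this identity holds at each $z$. Continuity of $\mathcal F^{(n+1)}$ shows that it is the Fréchet derivative of $\mathcal F^{(n)}$. This proves Theorem 1 and Theorem 3(a). ∎

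### 4.3 Acoustics up to a Lipschitz boundary

In Theorem 1, the distance from $D$ to $\partial\Omega$ was used only to prove (8). For acoustics in a bounded Lipschitz domain, (8) also holds with $D=\Omega$, as follows.

Flatten the boundary locally by $\Psi(y)=(y',y_d+\varphi(y'))$. Write $u\circ\Psi=\Lambda\tilde u$ with $\Lambda=\operatorname{diag}(1,\nabla\Psi)$. Since $\det\nabla\Psi=1$, the function $\tilde u$ solves a system with the same $\mathcal P$ and with coefficient $\tilde A=\Lambda^T(A\circ\Psi)\Lambda$.

Extend it by $\tilde u(y',-y_d)=O\tilde u(y)$, where $O$ changes the sign of every component except $v_d$. The pressure has zero trace, so the extension solves the system across $y_d=0$, with coefficient $O\tilde AO$ on the reflected side. Lemma 4(i) now applies, with ellipticity bounds depending on the Lipschitz constant. So Theorem 1 holds with $D=\Omega$ and with $p_0$ depending also on $\Omega$.

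## 5. Proof of Theorem 2

Both lower bounds use finite differences. Let $\Delta_h\mathcal F(c)=\mathcal F(c+h)-\mathcal F(c)$. If $\mathcal F$ is $C^k$ and $|t|=t_1+\dots+t_k$, then

$$\Delta_h^{k+1}\mathcal F(c)=\int_{[0,1]^k}\big(\mathcal F^{(k)}(c+h+|t|h)-\mathcal F^{(k)}(c+|t|h)\big)[h,\dots,h]\,dt. \tag{14}$$

So if $\mathcal F$ is $C^\alpha$ near $c$ and $n=\lfloor\alpha\rfloor+1$, then $\|\Delta^n_h\mathcal F(c)\|=O(\|h\|_p^\alpha)$.

**A localized mode.** We use the Wigner–von Neumann construction. The idea of placing rescaled localized modes on disjoint sets appears in [CZ].

Let $Z$ be the radial solution of $\Delta Z+Z=0$ with $Z(0)=1$. By the asymptotics of Bessel functions, $Z,Z'=O(r^{-(d-1)/2})$, and $r^{d-1}Z^2$ has a positive mean. Let $\chi$ be a smooth nonnegative cutoff, equal to $0$ near $r=0$ and to $1$ for $r\ge1$. Put

$$G(r)=\int_0^r\chi(t)\,t^{d-1}Z(t)^2\,dt,\qquad U=Ze^{-\eta G}.$$

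Direct differentiation gives $\Delta U+\omega U=0$, where

$$\omega=1+2\eta\chi r^{d-1}ZZ'+\eta\Delta G-\eta^2(G')^2=1+O(\eta).$$

Fix $\eta>0$ so that $|\omega-1|\le\varepsilon$. Then $U(0)=1$, and $U$ and $\nabla U$ decay exponentially.

**The medium.** Choose distinct points $x_j\in\Gamma$ tending to, but different from, a point of $\operatorname{int}D$ where $m\ne0$. Let $\lambda_j\to\infty$ so fast that the balls $B_j=B(x_j,\lambda_j^{-1}\log^2\lambda_j)$ are disjoint and lie in $D$. Set $1/\kappa=\omega(\lambda_j(x-x_j))$ on $B_j$, and $\kappa=1$ elsewhere.

Let $U_j\in C_c^\infty(B_j)$ be $U(\lambda_j(x-x_j))$, cut off within distance $1/\lambda_j$ of $\partial B_j$. Write $\lambda=\lambda_j$. By exponential decay, $e_j=\Delta U_j+\lambda^2\kappa^{-1}U_j$ is $O(\lambda^{-\infty})$ in $L^2$.

Let $h_j$ be the perturbation $\delta(1/\kappa)=2\lambda^{-1}\kappa^{-1}1_{B_j}$. Choose a real $w\in C_c^\infty(0,T)$ such that

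$$W(t)=\int_0^t(e^{-i(t-t')}-1)^nw(t')\,dt'$$

is not identically zero on $(0,T)$; a narrow bump will do. Let $f_j=(\kappa^{-1}U_j\,w(t)\cos\lambda t,\;0)$. Then

$$\|h_j\|_p\lesssim\lambda^{-1-d/p}\log^{2d}\lambda,\qquad\|f_j\|_{H^s}\lesssim\lambda^{s-d/2},\qquad\|mU_j\|_{L^2(\Gamma)}\gtrsim\lambda^{-(d-1)/2}. \tag{15}$$

**The data.** For $0\le l\le n$, let $y_l$ be the causal solution of

$$(1+2l/\lambda)\,y_l''+\lambda^2y_l=w\cos\lambda t.$$

The field $(y_l'U_j,\,-y_l\nabla U_j)$ solves the acoustic system in the medium $c+lh_j$, with source $f_j-(y_le_j,0)$. By (12), the data for the source $f_j$ are $y_l'\,mU_j+O(\lambda^{-\infty})$.

The natural frequency of this oscillator is $\lambda-l+O(1/\lambda)$. Duhamel's formula, with one integration by parts in the nonresonant term, gives

$$y_l'(t)=\tfrac12\operatorname{Re}\Big(e^{i\lambda t}\int_0^te^{-il(t-t')}w(t')\,dt'\Big)+O(1/\lambda).$$

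The $n$th difference in $l$ is $\frac12\operatorname{Re}(e^{i\lambda t}W)+O(1/\lambda)$. Its $L^2(0,T)$ norm has a positive limit.

Consider the linear operators $f\mapsto\|h_j\|_p^{-\alpha}\Delta_{h_j}^n\mathcal F(c)$, from $H^s$ sources to $L^2((0,T)\times\Gamma)$. Each is bounded, by (12). By (15), their norms are at least a constant times

$$\lambda_j^{s_*-s}(\log\lambda_j)^{-2d\alpha}\longrightarrow\infty.$$

By the Banach–Steinhaus theorem, their values are unbounded for a residual set of $f$. For these $f$, (14) shows that $\mathcal F$ is not $C^\alpha$ near $c$. ∎

## 6. Proof of Theorem 3(b)

We construct media in which changing the density on a set of measure about $\theta$ changes the data, nonlinearly, by about $\theta^{1/K}$. They are laminates of the kind proposed by Milton [Mi] and used by Faraco [Fa] to study gradient integrability.

We use these standard facts about H-convergence of symmetric conductivities $\sigma$ with $1/K\le\sigma\le K$ [Al, Chapter 1]:

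- It is metrizable, compact and local.
- It implies weak convergence of solutions and fluxes, regardless of boundary conditions.
- Fine layers of two constant diagonal matrices, with normal $e_i$, converge to a diagonal matrix. Its $i$th entry is the weighted harmonic mean, and its other entries are the weighted arithmetic means.

**Reduction to homogenized media.** Subdividing $Q$ shows that visibility holds for arbitrarily small cubes. Suppose, for a contradiction, that $\mathcal F$ has the regularity denied in the theorem. Take $Q$ so small that $\mathcal F^{(k)}$ is bounded on the media that differ from $c_0$ only in $Q$.

Put $\sigma=\rho^{-1}$ and $f=(g,\mathbf f)$. For real $z>\nu$, the transformed pressure $\hat\pi\in H_0^1(\Omega)$ solves

$$z^2\kappa^{-1}\hat\pi-\operatorname{div}(\sigma\nabla\hat\pi)=z\hat g-\operatorname{div}(\sigma\hat{\mathbf f}).$$

The right side does not depend on $\sigma|_Q$. So H-convergence in $Q$ implies weak $H^1$ convergence of $\hat\pi$. The functions $e^{-\nu t}Su$ are bounded in $L^2((0,\infty)\times\Gamma)$, and their Laplace transforms identify their weak limits. Hence H-convergence in $Q$ implies weak convergence of the data.

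For a constant positive diagonal matrix $A$, let $\Phi(A)$ be the pairing of the data with a fixed $\phi\in L^2((0,T)\times\Gamma)$, when $\sigma=A$ in $Q$. By Theorem 1 with $p=\infty$, $\Phi$ is a $C^1$ function of the diagonal entries. By visibility, we can choose $\phi$ so that $\sum_i\partial_i\Phi(I)\ne0$. Relabel the coordinates so that $\partial_1\Phi(I)\ne0$.

Let $\rho_l=1+l(K-1)/(k+1)$ for $0\le l\le k+1$. Call $(\theta,A^0,\dots,A^{k+1})$ *attainable* if there are sets $E_n\subset Q$ and functions $\sigma_n:Q\to[1/K,K]$ such that:

- $1_{E_n}$ converges weakly-$*$ to the constant $\theta$;
- for each $l$, the conductivity equal to $1/\rho_l$ on $E_n$ and to $\sigma_n$ elsewhere H-converges to the constant diagonal matrix $A^l$.

Apply (14) with $\delta\rho=\frac{K-1}{k+1}1_{E_n}$ and let $n\to\infty$. With $\Delta$ now the difference in $l$, every attainable tuple satisfies

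$$\Delta^{k+1}\Phi(A^l)=O(\theta^{k/p}). \tag{16}$$

If $\mathcal F$ is uniformly $C^k$, this improves to $o(\theta^{k/p})$ as $\theta\to0$.

**The laminates.** The tuple $\theta=1$, $A^l=I/\rho_l$ is attainable. By metrizability, attainable tuples form a closed set. By locality, this set is stable under layering with a volume fraction $\varepsilon$ of a scalar conductivity $\sigma_0\in[1/K,K]$. Layering with normal $e_i$ multiplies $\theta$ by $1-\varepsilon$. It changes the entries of each matrix by

$$A_i\mapsto A_i+\varepsilon(A_i-A_i^2/\sigma_0)+O(\varepsilon^2),\qquad A_j\mapsto A_j+\varepsilon(\sigma_0-A_j)\quad(j\ne i).$$

Alternate two such steps: $\sigma_0=K$ with normal $e_1$, and $\sigma_0=1/K$ with normal $e_2$. Let $\varepsilon\to0$. By convergence of Euler's method, attainability is preserved by the flow

$$\dot\theta=-2\theta,\qquad\dot A_1=\frac{1-A_1^2}K,\qquad\dot A_2=K(1-A_2^2),\qquad\dot A_j=2(\bar K-A_j)\quad(j\ge3),$$

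where $\bar K=(K+1/K)/2$. Put $x_l=(1-\rho_l)/(1+\rho_l)$. The solution is

$$\frac{A^l_1-1}{A^l_1+1}=\theta^{1/K}x_l,\qquad\frac{A^l_2-1}{A^l_2+1}=\theta^Kx_l,\qquad A^l_j=\bar K+\theta\,(1/\rho_l-\bar K).$$

Finally, layer a fraction $\eta$ of this composite with conductivity $1$, using the normal $e_2$. The resulting attainable tuple has volume fraction $\eta\theta$. As $\theta\to0$, its matrices are

$$\tilde A^l=A_\eta+2\eta\,\theta^{1/K}x_l\,e_1\otimes e_1+o(\theta^{1/K}),$$

where $A_\eta=I+O(\eta)$ is independent of $l$ and $\theta$. Fix $\eta>0$ so small that $\partial_1\Phi(A_\eta)\ne0$. Then

$$\Delta^{k+1}\Phi(\tilde A^l)=2\eta\,\partial_1\Phi(A_\eta)\,(\Delta^{k+1}x_l)\,\theta^{1/K}+o(\theta^{1/K}).$$

The $(k+1)$st derivative of $(1-\rho)/(1+\rho)$ never vanishes, so $\Delta^{k+1}x_l\ne0$. Comparison with (16) gives $p\ge kK$, and $p>kK$ in the uniform case. This is the desired contradiction. ∎

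**An example with visible density.** Take $\Omega=\mathbb R^d$, $\kappa=\rho=1$ and $f=(w(t)g(x),0)$. Let $w,g\ge0$ be nonzero, with $g$ radial and supported near a point $x_0$. Let $G_z$ be the radially decreasing fundamental solution of $z^2-\Delta$. At a point $y$ with $m(y)\ne0$, the transformed linearized pressure is a nonzero multiple of

$$\int_Q\nabla G_z(x-x_0)\cdot\nabla G_z(x-y)\,dx.$$

This is nonzero for any cube $Q\subset D$ on which $(x-x_0)\cdot(x-y)\ne0$. So visibility holds once $T$ is large enough.

## Appendix: proof of (5)

For $d=2$, (5) is Iwaniec's conjecture, recently proved by Agazzi et al. [A+], who also announce the extension to higher dimensions. The proof below is their argument, with the determinant replaced by the div–curl product. It is included for completeness and is not claimed as new.

By duality, it suffices to bound $\mathcal H$ on $L^r$ by $\beta=1/(r-1)$ for $1<r<2$. By density, consider a real field whose Fourier transform lies in $C_c^\infty(\mathbb R^d\setminus0)$. Write it as $E+B$, where $E=\nabla u$, $\operatorname{div}B=0$, and $u,B$ are Schwartz functions.

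For $t>0$, let $w$ be the $L^2$ projection of $u$ onto the closed convex set of $t$-Lipschitz functions in $L^2(\mathbb R^d)$. Thus $\langle u-w,\tilde w-w\rangle\le0$ for every $\tilde w$ in that set.

Add these inequalities for $\tilde w=w(\cdot\pm\varepsilon e_i)$. This gives $\langle\delta_i(u-w),\delta_iw\rangle\ge0$ for the difference quotients $\delta_i$. Hence $w\in H^1$ and $\int\nabla w\cdot(E-\nabla w)\ge0$. Since $\int\nabla w\cdot B=0$,

$$\int\big(\nabla w\cdot(E+B)-|\nabla w|^2\big)\ge0. \tag{17}$$

Almost everywhere, either $\nabla w=E$ or $|\nabla w|=t$. The first alternative holds a.e. on $\{u=w\}$. Suppose $u(x_0)>w(x_0)$ and $|\nabla w(x_0)|<t$ at a point of differentiability. On a small ball, replace $w$ by $\max(w,\,w(x_0)+\varepsilon-t|x-x_0|)$. For small $\varepsilon$ this is admissible and violates the projection inequality. The case $u(x_0)<w(x_0)$ is symmetric.

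Put $X=|E+B|/2$ and $Y=|E-B|/2$. Where $\nabla w=E$, the integrand in (17) equals $X^2-Y^2$, and $|X-Y|\le|E|\le t$. Where $|\nabla w|=t$, the integrand is at most $2tX-t^2$. Since

$$X^2-Y^2-(2tX-t^2)=(t-X-Y)(t-X+Y),$$

the integrand is almost everywhere at most

$$L_t=\begin{cases}X^2-Y^2,&X+Y\le t,\\ 2tX-t^2,&X+Y>t.\end{cases}$$

Thus $\int L_t\,dx\ge0$. Direct integration gives

$$\int_0^\infty t^{r-3}L_t\,dt=\frac2{r(2-r)}(\beta X-Y)(X+Y)^{r-1}.$$

Fubini's theorem applies, because $\int t^{r-3}|L_t|\,dt\le C(X+Y)^r$. So $\int(\beta X-Y)(X+Y)^{r-1}dx\ge0$. Burkholder's pointwise inequality [Bu] states that

$$Y^r-\beta^rX^r\le r^{2-r}(Y-\beta X)(X+Y)^{r-1}\qquad(X,Y\ge0).$$

Integrating it gives $\|Y\|_{L^r}\le\beta\|X\|_{L^r}$. ∎
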